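\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\def\eps{\varepsilon}
\begin{document}
\title{Degree sums and Hamilton paths with prescribed ends in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $D$ be a strongly $4$-connected digraph of order $n$ in which the degrees of any two non-adjacent vertices add up to at least $2n+1$. We show that $D$ has a Hamilton path from any vertex to any other vertex. This was conjectured by Thomassen in 1980, and neither bound can be lowered. We also show that in a strongly $3$-connected digraph, Meyniel's condition for a Hamilton cycle may be dropped for all pairs containing one given vertex.
\end{abstract}

\section{Introduction}

The \emph{degree} $d(v)$ of a vertex $v$ in a digraph is the sum of its indegree and its outdegree. Two vertices are \emph{adjacent} if they are joined by an edge in at least one direction. All paths and cycles in this paper are directed. A digraph is \emph{$k$-strong} if it has more than $k$ vertices and remains strongly connected whenever fewer than $k$ of them are deleted. It is \emph{Hamiltonian-connected} if it has a Hamilton path from $x$ to $y$ for all distinct vertices $x,y$.

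For undirected graphs, one obtains Hamiltonian-connectedness by raising the bound in Ore's theorem by one. The digraph version of Ore's theorem is due to Meyniel~\cite{M}: a strongly connected digraph of order $n$ is Hamiltonian if $d(u)+d(v)\ge 2n-1$ for all non-adjacent $u,v$. Here raising the bound cannot be enough, since the condition is vacuous for \emph{semicomplete} digraphs, in which all pairs are adjacent. Thomassen~\cite{T} proved that $4$-strong semicomplete digraphs are Hamiltonian-connected and that $3$-strong ones need not be. In the same paper he conjectured the following extension (see also~\cite[Conjecture 1.6.8]{BT}), which is our main result.

\begin{thm}\label{main}
Let $D$ be a $4$-strong digraph of order $n$ such that $d(u)+d(v)\ge 2n+1$ for all non-adjacent vertices $u,v$. Then $D$ is Hamiltonian-connected.
\end{thm}

The degree bound is sharp by Proposition~\ref{ex1}. Overbeck-Larisch~\cite{O} found a Hamilton path from $x$ to $y$ under the same degree condition in $2$-strong digraphs, provided that $d^+(x)+d^-(y)\ge n+1$. Darbinyan~\cite{D2} relaxed this proviso slightly for $3$-strong digraphs of minimum degree at least $n+1$. He had earlier shown~\cite{D1} that such digraphs need not be Hamiltonian-connected, and asked whether any fixed connectivity suffices~\cite[Problem~3]{D1}. Theorem~\ref{main} shows that the least such connectivity is~$4$.

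The problem is closely related to the following one about cycles~\cite[Theorem~4.1]{D1}, which our proof settles as well.

\begin{thm}\label{cyc}
Let $z$ be a vertex of a $3$-strong digraph $D$ of order $n$. If $d(u)+d(v)\ge 2n-1$ for all non-adjacent vertices $u,v\neq z$, then $D$ is Hamiltonian.
\end{thm}

This fails for $2$-strong digraphs~\cite{D1}. A cycle through all vertices except possibly $z$ was known to exist~\cite{D1,BL}.

Our strategy has some resemblance to the work of K\"uhn and Osthus~\cite{KO} on linked digraphs. They postpone the connections which can be made greedily, take a maximal system of the others, and assign in-types and out-types to its vertices. Maximality makes the types at the two ends of each connection incompatible, and a count of paths of length two then produces a rerouting. We assign types along a cycle through all those vertices which cannot be added greedily. The type of a vertex records from where it can be entered and to where it can be left. As in Thomassen's work~\cite{T}, the starting point is a set of three disjoint paths from $x$ to $y$.

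\section{Further work and open problems}

Thomassen~\cite{T} proved more than is stated above: a $2$-strong semicomplete digraph has a Hamilton path from $x$ to $y$ as soon as it has three internally disjoint $x$-$y$ paths of length at least two. Proposition~\ref{ex2} shows that this does not extend to the digraphs of Theorem~\ref{main}. We do not know whether it extends if `$2$-strong' is replaced by `$3$-strong'. It would also be interesting to find an analogue of Theorem~\ref{main} for several disjoint paths with prescribed ends which together cover all vertices.

\section{Notation and extremal examples}

We write $u\to v$ if there is an edge from $u$ to $v$. We call $u$ and $v$ \emph{partners} if $u\to v$ and $v\to u$. A neighbour of a set is a neighbour of one of its vertices, and similarly for inneighbours, outneighbours and partners. We identify paths and cycles with their vertex sets when convenient. Let $d(u,S)$ be the number of edges between $u$ and $S$, in either direction. For non-adjacent $u,v$ put
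$$c_{uv}(w):=d(u,w)+d(v,w)-2,\qquad c_{uv}(S):=\sum_{w\in S\setminus\{u,v\}}c_{uv}(w).$$
If $c_{uv}(w)>0$, then $w$ is the middle vertex of a path of length two between $u$ and $v$. Also, $c_{uv}(w)$ is at most the number of partners of $w$ in $\{u,v\}$. In a digraph $D$ of order $n$, the inequality $d(u)+d(v)\ge 2n-1$ is equivalent to $c_{uv}(V(D))\ge3$. So the following is a restatement of a theorem of Berman and Liu.

\begin{thm}[\cite{BL}]\label{BL}
Let $M$ be a set of at least two vertices in a strongly connected digraph $D$. If $c_{uv}(V(D))\ge 3$ for all non-adjacent $u,v\in M$, then some cycle of $D$ contains $M$.
\end{thm}

It suffices that $M$ lies in one strong component, since $c_{uv}(w)\le0$ for all $w$ outside that component.

\begin{prop}\label{ex1}
For every even $n\ge4$ there is an $n/2$-strong digraph of order $n$ in which all degrees equal $n$ and which is not Hamiltonian-connected.
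\end{prop}
\begin{proof}
Take the complete bipartite digraph with two classes of size $n/2$. No Hamilton path has both ends in the same class.
\end{proof}

\begin{prop}\label{ex2}
There is a $2$-strong digraph satisfying the degree condition of Theorem~\ref{main} which has three internally disjoint $x$-$y$ paths of length at least two, but no Hamilton path from $x$ to $y$.
\end{prop}
\begin{proof}
The vertices are $x,y,a,b,p,q,r,s$. Include all edges into $x$, all edges out of $y$, and the paths $xaby$, $xpy$, $xqy$. Make each of $ab,aq,bq,pq,br,as$ a pair of partners, and add the edges $ra,bs,pa,bp,rp,ps,rs$. This digraph is $2$-strong. The only non-adjacent pairs are $qr$ and $qs$, and both have degree sum $17$.

A Hamilton path from $x$ to $y$ must use the edges $br$ and $sa$, and hence contains $sabr$ or $saqbr$. Then $p$ has to be both the predecessor of $s$ and the successor of $r$, which is impossible.
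\end{proof}

\section{Bipolar orderings}

Let $G$ be a digraph and $X,Y\subseteq V(G)$. Let $\eps(v)\in\{0,1,2\}$ count how many of $X,Y$ contain $v$. We will prove the following result.

\begin{thm}\label{tech}
Suppose that
\begin{itemize}
\item[(A1)] $\eps(u)+\eps(v)+c_{uv}(V(G))\ge5$ for all non-adjacent $u,v$;
\item[(A2)] $G$ contains three disjoint $X$-$Y$ paths;
\item[(A3)] whenever $|S|\le2$, every vertex of $G-S$ is reachable from $X$ and can reach $Y$ in $G-S$.
\end{itemize}
Then $G$ has a Hamilton path from $X$ to $Y$.
\end{thm}

To deduce Theorem~\ref{main}, take $G:=D-\{x,y\}$, let $X$ be the set of outneighbours of $x$ in $G$, and let $Y$ be the set of inneighbours of $y$ in $G$. The left hand side of (A1) is at least $(2n+1)-4-2(n-4)=5$. Menger's theorem gives (A2), and (A3) holds as $D-S-y$ and $D-S-x$ are strongly connected. Theorem~\ref{cyc} follows in the same way with $G:=D-z$, $X:=N^+(z)$ and $Y:=N^-(z)$.

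From now on $x$ and $y$ are symbols outside $G$. We write $x\to v$ if $v\in X$, and $v\to y$ if $v\in Y$. An ordering of a set $U\subseteq V(G)$ is \emph{bipolar} if every vertex of $U\setminus X$ has an earlier inneighbour in $U$ and every vertex of $U\setminus Y$ has a later outneighbour in $U$. We call $U$ \emph{bipolar} if it has such an ordering. This is a directed form of the $st$-numberings of~\cite{LEC}.

Think of $x$ as coming first and $y$ as coming last. If $u$ precedes $u'$, then we can insert between them any path outside $U$ which leads from an outneighbour of $u$ to an inneighbour of $u'$. Hence (A3) implies that
\begin{equation}\label{max}
\begin{gathered}
\text{a maximal bipolar set $U$ contains $X\cup Y$,}\\
\text{and every vertex outside $U$ has at most one partner in $U$.}
\end{gathered}
\end{equation}

The next lemma shows that it is enough to find a bipolar ordering of $V(G)$. Its proof uses the insertion argument of Bondy and Thomassen~\cite{BoT}, together with the multi-insertion technique (see~\cite{BG}).

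\begin{lemma}\label{merge}
Suppose that $V(G)\ne\emptyset$ is bipolar and that {\rm(A1)} holds for all non-adjacent $u,v$ in some set $M$. Then some $X$-$Y$ path contains $M$.
\end{lemma}
\begin{proof}
Note that (A1) says that $d(u)+\eps(u)+d(v)+\eps(v)\ge2|G|+1$. We use induction on $|G|$, the case $|G|=1$ being trivial. Delete the first vertex $a$ of the ordering and add its outneighbours to $X$. The ordering remains bipolar, and $d(v)+\eps(v)$ drops by at most one for each $v\in M\setminus X$. So by induction $G$ has an $X$-$Y$ path containing $M\setminus X$. Choose one with as many vertices of $M$ as possible, and suppose that it misses some $v\in M\cap X$.

Add $x$ and $y$ as vertices, with the edges from $x$ to $X$ and from $Y$ to $y$. Put $n:=|G|+2$ and extend our path to $R=v_0\dots v_t$, where $v_0=x$ and $v_t=y$. Let $j$ be minimal such that there is a $v$-$v_j$ path meeting $R$ only in $v_j$, and let $E$ be a shortest such path. Let $i<j$ be maximal such that $v_i\to v$ or $v_i\to w\to v$ for some $w\notin R\cup E$. Put $R_1:=v_0\dots v_i$, $\Gamma:=v_{i+1}\dots v_{j-1}$ and $R_2:=v_j\dots v_t$. Replacing $\Gamma$ by the detour through $v$ gives another $x$-$y$ path.

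Say that $u$ \emph{fits} an edge $ab$ if $a\to u\to b$. Suppose that every vertex of $\Gamma\cap M$ fits an edge of $R_1\cup R_2$. Take the first such vertex, an edge which it fits, and the last vertex of $\Gamma\cap M$ fitting the same edge. Insert the segment of $\Gamma$ between them into this edge, and repeat with the rest of $\Gamma$. The resulting path contradicts the choice of $R$.

So some $u\in\Gamma\cap M$ fits no edge of $R_1\cup R_2$, and neither does $v$. As no edge enters $x$ or leaves $y$, each of $u,v$ has at most $|R_h|$ edges to and from $R_h$, for $h=1,2$. By the choice of $i$ and $j$, the vertex $v$ has no neighbour in $\Gamma$, and $d(u,w)+d(v,w)\le2$ for all $w\notin R\cup E$. The last inequality also holds for the inner vertices of $E$, except that the sum may be $3$ for the first one. But if $E$ has an inner vertex, then $v\not\to v_j$ and so $d(v,R_2)\le|R_2|-1$. Since $d(u,\Gamma)\le2|\Gamma|-2$, we obtain $d(u)+d(v)\le2n-4=2|G|$, a contradiction.
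\end{proof}

\section{Proof of Theorem~\ref{tech}}

By Lemma~\ref{merge} we may assume that $V(G)$ is not bipolar. Choose three disjoint $X$-$Y$ paths of minimum total order and call them \emph{lanes}. So no edge jumps forward along a lane, and a lane meets $X$ only in its first vertex and $Y$ only in its last.

\begin{claim}\label{lanes}
There are two lanes, with union $L$ say, such that every vertex of $H:=G-L$ lies in $X\cup Y$, or has two partners in $L$, or lies on an $X$-$Y$ walk in $H$.
\end{claim}
\begin{proof}
Let $L^+$ be the union of all three lanes and $R:=V(G)\setminus L^+$. Let $R'$ be the set of vertices in $R\setminus(X\cup Y)$ with at most one partner in $L^+$. By~\eqref{max}, no bipolar set contains $L^+\cup R'$. In particular, $R'\neq\emptyset$.

Add a vertex $z$ to $G[R]$, where $z\to v$ if $v$ has an inneighbour in $L^+\cup\{x\}$, and $v\to z$ if $v$ has an outneighbour in $L^+\cup\{y\}$. This digraph is strongly connected by (A3). Each $v\in R'$ satisfies $d(v,L^+)-|L^+|\le d(v,z)-1$. So $c_{uv}(R\cup\{z\})\ge c_{uv}(V(G))\ge 5$ for non-adjacent $u,v\in R'$. If $v\in R'$ is not adjacent to $z$ and $w\in L^+$, then $c_{vw}(L^+)\le0$ and so $c_{vz}(R)\ge c_{vw}(R)\ge3$.

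Thus Theorem~\ref{BL} gives a path in $G[R]$ which contains $R'$ and leads from an outneighbour of some $u\in L^+\cup\{x\}$ to an inneighbour of some $u'\in L^+\cup\{y\}$. The vertices $u,u'$ lie on the same lane, as otherwise we could order the lanes so that this path can be inserted. The other two lanes are as required.
\end{proof}

Denote these two lanes by $P=p_1\dots p_k$ and $Q=q_1\dots q_m$. From now on `lane' refers to $P$ and $Q$ only. A pair $(u,u')$ with $u\in L\cup\{x\}$ and $u'\in L\cup\{y\}$ is \emph{admissible} unless $u,u'$ lie on the same lane and $u'$ equals or precedes $u$.

Let $W$ be the set of vertices of $H$ with a partner in $L$. A \emph{core} is a non-empty set $K\subseteq V(H)\setminus(W\cup X\cup Y)$ in which every vertex has at most one partner outside $K$. Let $M$ be the union of all cores.

\begin{claim}\label{ext}
Let $L_1$ be a union of initial segments of the lanes and let $B\subseteq V(H)$. If some bipolar ordering lists $L_1$, then $B$, and then $L\setminus L_1$, then some core is disjoint from $B$. In particular, this holds if $(u,u')$ is admissible and $B$ is a path in $H$ from an outneighbour of $u$ to an inneighbour of $u'$.
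\end{claim}
\begin{proof}
We may assume that $B$ is maximal. Suppose that $w\in W\setminus B$ lies on an $X$-$Y$ walk in $H$ and has a partner in $L_1$. Follow a path from $w$ to $Y$ in $H$, stopping just before it meets $B$ if it does. This path can be inserted directly after $L_1$, a contradiction. A partner in $L\setminus L_1$ is dealt with symmetrically. So by Claim~\ref{lanes} and~\eqref{max}, a maximal bipolar set containing $L\cup B$ contains $W\cup X\cup Y$, and its complement is a core.
\end{proof}

Thus $M$ is non-empty and is itself a core. By Claim~\ref{lanes}, each of its vertices lies on an $X$-$Y$ walk in $H$. We will use the next claim many times.

\begin{claim}\label{count}
Let $K$ be a core, let $v\in K$, and let $u\notin K$ have no neighbour in $K$. Call $w\notin K\cup\{u\}$ \emph{weak} if it is not a partner of $u$ and is non-adjacent to at least one of $u,v$. If $a$ partners of $u$ are adjacent to $v$ and $b$ vertices are weak, then
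$$\eps(u)+a-b\ge4.$$
If equality holds, then $v$ has a partner outside $K$.
\end{claim}
\begin{proof}
We have $\eps(v)=0$ and $c_{uv}(K)\le0$. The vertices outside $K$ contribute at most $a-b$, plus one if $v$ has a partner among them. Now apply (A1).
\end{proof}

\begin{claim}\label{path}
Let $S\subseteq V(H)$ and $M'\subseteq M\cap S$, where each vertex of $M'$ has at most one partner outside $S$. Then $c_{uv}(S)\ge3$ for all non-adjacent $u,v\in M'$. Hence the strong components of $G[S]$ which meet $M'$ are linearly ordered by reachability. If there are at least two of them, $a$ can reach the first one in $G[S]$ and $b$ is reachable from the last one, then some $a$-$b$ path in $G[S]$ contains $M'$.
\end{claim}
\begin{proof}
The inequality follows from (A1). For the last part, add the edge $ba$ and apply Theorem~\ref{BL}. The resulting cycle has to use the new edge.
\end{proof}

Call $Z\subseteq W$ \emph{separating} if $M$ does not lie in a single strong component of $H-Z$. By Claims~\ref{ext} and~\ref{path}, the empty set is not separating.

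\begin{claim}\label{sep}
If $z$ lies in a minimal separating set, then all neighbours of $z$ in $L$ lie on one lane, and no end of a lane is a partner of $z$.
\end{claim}
\begin{proof}
Let $Z$ be this set, and consider the strong components of $H-Z$ which meet $M$. Let $A$ be the set of vertices which can reach the first one in $H-Z$, and $B$ the set of those reachable from the last one. By minimality, every vertex of $Z$ has an outneighbour in $A$ and an inneighbour in $B$. So Claims~\ref{ext} and~\ref{path} show that
\begin{equation}\label{inad}
\begin{gathered}
\text{if $u\to a$ and $b\to u'$ for distinct $a\in A\cup Z$ and $b\in B\cup Z$,}\\
\text{then $(u,u')$ is not admissible.}
\end{gathered}
\end{equation}
Let $\alpha\in L$ be a partner of $z$.

Suppose first that $Z=\{z\}$. By~\eqref{inad} we have $A\cap X=\emptyset$, and every inneighbour of $A$ in $L$ lies on the lane of $\alpha$, at or after $\alpha$. By (A3) there are at least two such inneighbours. So $\alpha$ is not the last vertex of its lane, and by~\eqref{inad} this lane contains all outneighbours of $z$ in $L$. The symmetric argument for $B$ completes this case.

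Now let $|Z|\ge2$. By~\eqref{inad}, $\alpha$ is a partner of every vertex of $Z$, and $Z$ has no other partner in $L$ and no neighbour on the other lane. By symmetry it remains to rule out that $\alpha$ is the last vertex of its lane. So suppose it is. We will contradict Claim~\ref{ext} with $L_1:=L\setminus\{\alpha\}$.

Let $X'$ be the set of outneighbours of $L_1\cup\{x\}$ in $H$. Then $X'\cap A=\emptyset$ by~\eqref{inad}. No single vertex $w$ meets all $X'$-$Z$ paths in $H$, by (A3) applied to $\{w,\alpha\}$ and a vertex of $Z\setminus\{w\}$. So $H$ contains two disjoint $X'$-$Z$ paths $R_1,R_2$, ending in $z_1,z_2$ say. Choose them of minimum total order. They avoid $A$.

Let $T:=Z\cup R_1\cup R_2$, and let $M'$ be the set of vertices in $M\setminus T$ with at most one partner in $T$. Then $M\cap A\subseteq M'$, and every core meets $M'\cup R_1\cup R_2$. So it suffices to cover the latter set by a set $B$ as in Claim~\ref{ext}.

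\medskip\noindent\textbf{Case 1.} \emph{$M'\not\subseteq A$.}

From the last strong component of $H-T$ meeting $M'$, follow a path towards $Z$ until it first enters $T$, at $w$ say. We may assume that $w\notin R_1$. By Claim~\ref{path}, $H-T$ has a path through $M'$ from an outneighbour of $z_1$ to an inneighbour of $w$. List $R_1$, this path, $R_2$, and finally $w$ if $w\notin R_2$. This gives the required ordering.

\medskip\noindent\textbf{Case 2.} \emph{$M'=M\cap A$.}

Since $M$ is a core and $M\not\subseteq A$, the set $R_1\cup R_2$ meets $M$. Let $h_i$ be the first vertex of $M$ on $R_i$, if there is one. If some $h_i$ has at most two partners in $R_{3-i}\cup Z$, we may assume that $i=2$, and we call these partners \emph{bad}.

Otherwise both $h_1$ and $h_2$ exist, and each has two partners in $M$ on the other path. So each $h_i$ has a partner after $h_{3-i}$. By the minimality of $R_1\cup R_2$, such a partner must be the successor of $h_{3-i}$. Hence $h_2$ has exactly three partners in $R_1\cup Z$, one of which is $h_1$, and we call the other two bad. Exchanging the tails of $R_1,R_2$ after $h_1,h_2$ moves $h_1$ onto the path ending in $z_2$.

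In both situations put $h:=h_2$, and let $T'$ consist of $h$ and its partners which are not bad. Note that $T'$ avoids $A$ and sends no edge to $A$. Add a vertex $\zeta$ to $G[A]$, with an edge to one outneighbour $a$ of $z_1$ and with edges from all inneighbours of $T'$.

Each vertex of $M'$ has at most one partner outside $A$. So non-adjacent $u,v\in M'$ satisfy $c_{uv}(A\cup\{\zeta\})\ge c_{uv}(A\cup\{h\})\ge3$. If $v\in M'$ and $v\not\to\zeta$, then $v$ and $h$ are non-adjacent. The vertices outside $A$ contribute at most $3$ to (A1) for this pair, and so $c_{vh}(A)\ge2$. Thus $v$ can reach $\zeta$. Moreover, if $v\neq a$, then the edge $\zeta a$ gives $c_{v\zeta}(A)\ge3$.

So Theorem~\ref{BL} yields a path in $G[A]$ through $M'$ from $a$ to an inneighbour of some $w\in T'$. Exchange the tails if $w=h_1$. Now list the path ending in $z_1$, the new path, $w$ if it is not in $R_1\cup R_2$, and the path ending in $z_2$. Again this is the required ordering.
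\end{proof}

Let $W_0\subseteq W$ be a maximal non-separating set. By Claim~\ref{path} and Theorem~\ref{BL}, there is a cycle $C$ in $H-W_0$ containing $M$. (If $|M|=1$, let $C$ be this single vertex, regarded as its own successor.) Put $O:=V(H)\setminus C$. If $z\in W\cap C$, then $W_0\cup\{z\}$ is separating, and so Claim~\ref{sep} applies to $z$. In particular, \emph{the ends of the lanes have no partners on $C$.}

We now define the types of a vertex $v\in C$. An \emph{entry to $v$ from $u\in L\cup\{x\}$} is a path in $G[O\cup\{v\}]$ from an outneighbour of $u$ to $v$. An \emph{exit from $v$ to $u'\in L\cup\{y\}$} is a path in $G[O\cup\{v\}]$ from $v$ to an inneighbour of $u'$. These paths may consist of $v$ alone. Some vertex has an entry from $x$, and some vertex has an exit to $y$.

We say that $e$ is \emph{linked to} $s$ if, for some admissible $(u,u')$, there are an entry to $s$ from $u$ and an exit from $e$ to $u'$ with no common vertex in $O$. Let $C(e,s)$ be the set of vertices strictly between $e$ and $s$ on $C$, where $C(e,e):=C\setminus\{e\}$. By Claim~\ref{ext},
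\begin{equation}\label{gap}
\text{if $e$ is linked to $s$, then $C(e,s)$ contains a core.}
\end{equation}
In particular, no vertex is linked to its successor. The \emph{gap before $s$} is the smallest set $C(e,s)$ for which $e$ is linked to $s$. If there is no such $e$, it is all of $C$. In either case it contains a core, and none of its vertices is linked to $s$.

Let $\ell(v)$ be the least $j$ such that $v$ has an entry from $p_j$, or $\infty$ if there is none.

\begin{claim}\label{one}
At most one partner $z\in C$ of $p_j$ has $\ell(z)<j$.
\end{claim}
\begin{proof}
Suppose that there are two, $z$ and $z'$. Let $h$ and $h'$ be the first vertices of $M$ after $z$ and $z'$ respectively. The set $M$ does not lie in one strong component of $G[C\setminus\{z\}]$. If $z'$ could reach $h$ in this digraph, Claim~\ref{path} would give a path through $M$ from $z'$ to the predecessor of $z$. Together with the entry to $z'$ and the edge $zp_j$, this contradicts Claim~\ref{ext}. So $h'$ cannot reach $h$ in $G[M]$. By symmetry $h$ cannot reach $h'$ in $G[M]$, contradicting Claim~\ref{path}.
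\end{proof}

The next claim limits what a vertex of $Q$ can gain in Claim~\ref{count} from its partners on $P$.

\begin{claim}\label{desc}
Suppose that $p_1$ has at most one partner on $Q$ and that $r\in C$ has $d\ge2$ outneighbours on $P$. Let $s$ be the first vertex after $r$ with an entry from $\{x,p_1\}\cup Q$. Then no vertex of $C(r,s)$ has an outneighbour in $O$ which is a partner of $Q$. Moreover, $C(r,s)\cup W$ contains $d-1$ vertices which have no neighbour on $Q$.
\end{claim}
\begin{proof}
Let $E$ be a shortest entry to $s$ from $\{x,p_1\}\cup Q$. Only its first vertex $g$ has an inneighbour in this set.

Suppose that $g$ has an inneighbour in $\{x\}\cup Q$. Then $r$ is linked to $s$, so the gap before $s$ lies in $C(r,s)$. It has no neighbour $p_1$, and the only partner of $p_1$ in $H$ which can be adjacent to it is $g$. If $g$ is a partner of $p_1$, then the gap has no neighbour on $Q$. So in Claim~\ref{count}, applied to $p_1$ and a core in this gap, we have $\eps(p_1)=1$ and $a\le2$, a contradiction. Hence $\ell(s)=1$ and no vertex of $E$ has an inneighbour on $Q$.

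Call $v\in C(r,s)$ \emph{leaking} if it has an outneighbour on $Q$, or an outneighbour in $O\setminus E$ which has an outneighbour on $Q$. We first prove the following.
\begin{itemize}
\item[($*$)] Suppose that $r'\in\{r\}\cup C(r,s)$ has $d'$ outneighbours on $P$ and that no vertex of $C(r',s)$ is leaking. Then $C(r',s)\cup W$ contains $d'-1$ vertices with no neighbour on $Q$.
\end{itemize}
Let $J$ be the set of all $j\ge2$ with $r'\to p_j$. We will select $|J|$ vertices. For $j\in J$, let $\sigma(j)$ be the first vertex after $r'$ with $\ell(\sigma(j))\le j$. Different vertices of the form $\sigma(j)$ have different values of $\ell$. If $\ell(\sigma(j))=j$, then $\sigma(j)\in C(r',s)$, so it has no neighbour on $Q$, and we select it.

Group the other indices of $J$ according to $\sigma(j)$. Consider a group with $t$ members, least member $j$ and $\sigma:=\sigma(j)$. Fix an entry $E_\sigma$ to $\sigma$ from $p_{\ell(\sigma)}$, with $E_s:=E$. These entries are disjoint for different $\sigma$, since the values $\ell(\sigma)$ differ. As $r'$ is linked to $\sigma$, the gap before $\sigma$ lies in $C(r',\sigma)$. It has no neighbour on $Q$, and no neighbour $p_i$ with $i$ in the group.

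Apply Claim~\ref{count} to $p_j$ and a vertex $v$ of a core in this gap. Together, $\eps(p_j)$ and the vertices of $P$ contribute at most $2-(t-1)$. So at least $t+1$ partners of $p_j$ in $H$ are adjacent to $v$. Those on $C$ have no neighbour on $Q$ by Claim~\ref{sep}. Those in $O$ are outneighbours of $v$ because $\ell(v)>j$, and they lie on $E_\sigma$ because $v$ is not linked to $\sigma$. They have no inneighbour on $Q$.

If $\sigma\ne s$, they have no outneighbour on $Q$ either, as $v$ is not leaking. In this case we select $t$ of the $t+1$ partners, avoiding any $z\in C$ with $\ell(z)<j$. This is possible by Claim~\ref{one}. If $\sigma=s$, then only the last of these partners on $E$ can have an outneighbour on $Q$. Indeed, otherwise we could leave $v$ through an earlier one and enter $s$ from $p_j$ through the last one. So again we can select $t$ partners with no neighbour on $Q$.

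The vertices selected in $O$ for different groups lie on disjoint entries. Those selected on $C$ at different steps have different values of $\ell$; note here that the group with $\sigma=s$ consists of the smallest indices in $J$. This proves ($*$).

It remains to show that no vertex is leaking. Otherwise let $e$ be the last leaking vertex. Let $s'$ be the first vertex after $e$ which has an inneighbour on $P$ or equals $s$. Then $e$ is linked to $s'$, so $C(e,s')$ contains a core $K$. Let $r'$ be its last vertex. Neither $q_1$ nor any of its partners outside $P$ has a neighbour in $K$. By ($*$), Claim~\ref{count} for $r'$ and $q_1$ gives $4\le2+d'-(d'-1)$, a contradiction.
\end{proof}

We can now show that the count in Claim~\ref{count} has to be tight somewhere.

\begin{claim}\label{tight}
No vertex of $C$ has outneighbours on both lanes. Moreover, after interchanging $P$ and $Q$ if necessary, there are a core $K$, a vertex $r\in K$, an end $q$ of $Q$ and a partner $f\in O$ of $q$ with the following properties.
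\begin{itemize}
\item[(a)] $K$ has no neighbour on $Q$ and no inneighbour on $P$. The vertex $r$ has an outneighbour on $P$, we have $f\to r$, and $f$ can reach $Y$ in $G[O]$.
\item[(b)] If $v\in M\setminus K$ has no neighbour on $Q$, then no outneighbour of $v$ in $O$ is a partner of $Q$.
\item[(c)] Either $m=1$, or $m=2$ and $k\ge2$.
\item[(d)] If $k=1$ or $m=2$, then $K=\{r\}$, the vertex $r$ has a partner, all other vertices of $H$ are adjacent to $q$, and $q$ is the only partner of $f$ on $Q$.
\end{itemize}
\end{claim}
\begin{proof}
Everything so far holds for each way of splitting $L$ into two $X$-$Y$ paths. If for some splitting there is a vertex of $C$ with outneighbours on both lanes, then we use this splitting, call the vertex $e_0$ and put $\Phi:=\emptyset$. We will see below that $\Phi=\emptyset$ is impossible.

Otherwise, consider the vertices $e$ with an exit to $y$. Let $\Phi(e)$ be the set of $w\in W\cap O$ for which there is no admissible $(u,u')$ such that $u\to w$ and some exit from $e$ to $u'$ avoids $w$. Choose $e_0$ such that $\Phi:=\Phi(e_0)$ is as small as possible, and let $F$ be an exit from $e_0$ to $y$. Then $\Phi\subseteq F$. By considering initial segments of $F$, we see that
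\begin{equation}\label{mono}
\begin{gathered}
\text{if $w,w'\in\Phi$ and $w$ precedes $w'$ on $F$, then $w'\notin X$, all their partners in $L$}\\
\text{lie on one lane, and no partner of $w$ comes after a partner of $w'$ on this lane.}
\end{gathered}
\end{equation}

In both cases $e_0$ is linked to every vertex of $C$ with an inneighbour in $L\cup((W\cap O)\setminus\Phi)$. Let $s$ be the first vertex after $e_0$ to which $e_0$ is linked. If there is none, let $s$ be any vertex with an entry. Let $\Gamma$ be the gap before $s$. Then all inneighbours of $\Gamma$ in $L\cup(W\cap O)$ lie in $\Phi$. Choose a core $K\subseteq\Gamma$ for which the segment of $\Gamma$ between its first vertex $r_1$ and its last vertex $r_2$ is as short as possible.

Let $g$ be the first vertex of a shortest entry to $s$. No other vertex of this entry lies in $W$. Name the lanes so that $g$ has an inneighbour in $P\cup\{x\}$. Then $\Gamma$ has no neighbour on $Q$, and $g$ is the only partner of $Q$ in $O$ which can be an outneighbour of $\Gamma$.

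Suppose that $g\in O$ and that $g$ is a partner of $Q$. Then the last statement holds for $P$ as well. By Claim~\ref{count}, each end of each lane has a partner in $\Phi\setminus\{g\}$. So $\Phi=\{w\}$ for some $w\ne g$, by~\eqref{mono}. Claim~\ref{count} now shows that $k=m=1$, that $w$ and $g$ are partners of both $p_1$ and $q_1$, that $w\to v\to g$ for all $v\in K$, and that all vertices of $H-K$ are adjacent to $p_1$ and $q_1$. As $r_1$ is not linked to its successor, this successor lies outside $K$ and has no inneighbour in $L$. So it has outneighbours on both lanes, although $\Phi\neq\emptyset$. This is a contradiction.

Hence for every $v\in K$ and each end $q$ of $Q$, Claim~\ref{count} gives
\begin{equation}\label{key}
\eps(q)+a_P+a_\Phi-b\ge4.
\end{equation}
Here $a_P$ counts the partners of $q$ on $P$ which are outneighbours of $v$, and $a_\Phi$ counts those in $\Phi$ which are inneighbours of $v$. We choose $q$ and $v=r$ according to two cases.

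\medskip\noindent\textbf{Case 1.} \emph{$k=1$, or $p_1$ has at most one partner on $Q$.}

Put $q:=q_m$. Suppose that some vertex of $\Gamma$ after $r_1$, up to and including $r_2$, has an entry from $\{x,p_1\}\cup Q$. Then $r_1$ has no outneighbour in $P-p_1$, by~\eqref{gap} and the choice of $K$, and we put $r:=r_1$. Otherwise put $r:=r_2$. If $r$ has $d\ge2$ outneighbours on $P$, then the $d-1$ vertices given by Claim~\ref{desc} lie outside $K$ and are weak. So in any case $a_P-b\le1$.

\medskip\noindent\textbf{Case 2.} \emph{$k\ge2$ and $p_1$ has at least two partners on $Q$.}

Put $q:=q_1$ and let $r\in K$ be arbitrary. Here $m\ge2$, so $\eps(q)=1$. Also $p_1\to q_i$ for some $i\ge2$. If $q_1\to p_j$ with $j\ge2$, then $i=j=2$ by the minimality of the lanes. So $a_P\le2$.

\medskip
In both cases~\eqref{key} gives $a_\Phi\ge1$. Thus $\Phi\ne\emptyset$, and so for no splitting of $L$ does a vertex of $C$ have outneighbours on both lanes. In Case~2 it follows that $a_P\le1$, as otherwise $p_1q_2\dots q_m$ and $q_1p_2\dots p_k$ would be such a splitting.

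Next we show that \emph{every vertex of $\Phi$ except the first one on $F$ has at least two partners in $L$.} Suppose that $w$ is a counterexample, with partner $\alpha$. By~\eqref{mono} we have $\alpha\in Q$ and $w\notin X$. Call $v\in C$ \emph{close} if for each $w'\in O\setminus\{w\}$ there is a $v$-$w$ path in $G[O\cup\{v\}]$ which avoids $w'$.

Suppose that $v$ is close, and consider an exit from $e_0$ to $u'$ which avoids some $w'\ne w$. If it contains $w$, we obtain an exit from $v$ to $u'$ avoiding $w'$. If not, then $u'$ equals or precedes $\alpha$ on $Q$, since $w\in\Phi$. In this case an exit from $v$ through $w$ to $\alpha$ serves equally well. So $\Phi(v)\subseteq\Phi$. Moreover, $v$ has an exit to $y$ which avoids the first vertex of $\Phi$. This contradicts the choice of $e_0$. So no vertex is close, and in particular $w$ has no inneighbour on $C$.

Some $e\in K$ has an outneighbour on $P$, or two outneighbours in $O$ which are partners of $p_1$. Indeed, if the first alternative fails for all of $K$, then the second follows from Claim~\ref{count}, since $|\Phi|\ge2$ and so $\Phi$ contains no partner of $P$. Thus $e$ is linked to every vertex of $C$ which is an outneighbour of $w$ or of a partner of $w$ in $O$. By~\eqref{gap}, some core contains no such vertex. (If there is no such vertex at all, take $M$.) Apply Claim~\ref{count} to $w$ and a vertex $v$ of this core. As $\eps(w)\le1$, at least two partners of $w$ in $O$ are adjacent to $v$. They are outneighbours of $v$, so $v$ is close. This contradiction proves the statement in italics.

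Together with~\eqref{mono}, this statement shows that $q_m$ has at most one partner in $\Phi$. It also shows that $q_1$ has at most two, and that if it has two, then the earlier one has no other partner in $L$. Let $f$ be the first partner of $q$ in $\Phi$.

In Case~1 we now have equality in~\eqref{key}, with $\eps(q)=2$ and $a_\Phi=a_P-b=1$. So $m=1$, and the only weak vertices are those given by Claim~\ref{desc} (there are none if $d=1$). This yields (a), (b) and~(c). In Case~2 we have equality with $a_P=1$, $a_\Phi=2$ and $b=0$. So $m=2$, as $q_3$ would be weak, and again (a), (b) and~(c) follow.

Finally, if $k=1$ or we are in Case~2, then these equalities hold for every $v\in K$, with $b=0$. So all vertices of $H-K$ are adjacent to $q$, and hence $\Gamma=K$. Every vertex of $K$ has an outneighbour on $P$ and the inneighbour $f$. So no two of them are consecutive on $C$, and therefore $K=\{r\}$. By Claim~\ref{count}, $r$ has a partner. This proves~(d).
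\end{proof}

We now apply Claim~\ref{tight} a second time, with all edges reversed and with $X$ and $Y$ interchanged. This shows that no vertex of $C$ has inneighbours on both lanes. It also gives a lane, a vertex $r'\in M$ with no neighbour on this lane but with an inneighbour on the other one, and a partner $f'\in O$ of an end $p$ of this lane with $r'\to f'$. If this lane were $Q$, then $r'\notin K$ by~(a), and $r'$ would contradict~(b). So it is $P$. By~(c) and its reverse we have $k=m\le2$, so~(d) and its reverse both apply.

Thus every $v\in C\setminus\{r,r'\}$ is adjacent to both $p$ and $q$, and so either $p\to v\to q$ or $q\to v\to p$. Call $v$ \emph{even} in the first case and \emph{odd} in the second, and call $r$ and $r'$ odd as well. Every odd vertex has an entry from $Q$ and an exit to $P$. These consist of the vertex alone, except for the entry $fr$ and the exit $r'f'$. No vertex is linked to its successor. So odd and even vertices alternate on $C$, except that $r'$ may be followed by $r$ if $f=f'$.

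Let $s$ be the successor of $r$. It is even, and its successor $s^+$ is odd and different from $r$. As $r$ is linked to $s^+$, the set $\{s\}$ is a core. There is no $f$-$s$ path in $G[O\cup\{s\}]$, since $r$ is not linked to $s$. There is no $s$-$f$ path either, since $s$ would then have an exit to $y$ and be linked to $s^+$. So neither $f$ nor any of its partners in $O$ is adjacent to $s$. Also, a partner of $f$ on $C$ has an exit to $y$, and so it can only be the predecessor of $r$.

Apply Claim~\ref{count} to $s$ and $f$. If $f$ has no inneighbour in $P\cup\{x\}$, then $\eps(f)\le1$ and $a\le2$, a contradiction. So it has one. Then the predecessor of $r$ cannot be even, and so it is $r'$ and $f=f'$. Thus $f$ is a partner of $p$ and $q$. By the proof of Claim~\ref{tight}, $f$ has only one partner in $L$ when $m=2$, and so $k=m=1$. Moreover $f\not\to r'$, as otherwise the even predecessor of $r'$ would be linked to $r'$. So $f$ has no partner on $C$.

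Hence equality holds in Claim~\ref{count} and there is no weak vertex. The argument which showed that $s$ is not adjacent to $f$ now applies to every even vertex. So $s$ is the only even vertex, and $C=r'rs$. Each of these three vertices forms a core and has a partner, so it has exactly one. By parity, one of these partners, $w$ say, lies in $O$.

If $w$ is the partner of $s$, then it is adjacent to $f$. This gives a path between $s$ and $f$ through $w$, which we have excluded. If $w$ is the partner of $r$, then it is adjacent to $q$. In this case $r$ is linked to $s$ if $w\to q$, and otherwise $w\neq f$ and $r'$ is linked to $r$. If $w$ is the partner of $r'$, then $w\neq f$ and $w$ is adjacent to $p$. In this case $r'$ is linked to $r$ if $w\to p$, and otherwise $s$ is linked to $r'$. Each case contradicts~\eqref{gap}. This completes the proof of Theorem~\ref{tech}, and thus of Theorems~\ref{main} and~\ref{cyc}.

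\medskip
Note that (A3) with $S\neq\emptyset$ was needed only in Claim~\ref{sep}. This is exactly the step which fails for the digraph in Proposition~\ref{ex2}: there $\{a\}$ is a separating set although $a$ is a partner of the one-vertex lane $q$.

\begin{thebibliography}{99}
\bibitem{BG} J.~Bang-Jensen and G.~Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, 2009.
\bibitem{BL} K.A.~Berman and X.~Liu, Cycles through large degree vertices in digraphs: a generalization of Meyniel's theorem, \emph{J. Combin. Theory Ser. B} 74 (1998), 20--27.
\bibitem{BT} J.-C.~Bermond and C.~Thomassen, Cycles in digraphs -- a survey, \emph{J. Graph Theory} 5 (1981), 1--43.
\bibitem{BoT} J.A.~Bondy and C.~Thomassen, A short proof of Meyniel's theorem, \emph{Discrete Math.} 19 (1977), 195--197.
\bibitem{D1} S.Kh.~Darbinyan, On Hamiltonian and Hamilton-connected digraphs, arXiv:1801.05166 (translation of a paper from 1990).
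\bibitem{D2} S.Kh.~Darbinyan, A new sufficient condition for a 2-strong digraph to be Hamiltonian, \emph{Discrete Math. Theor. Comput. Sci.} 26:2 (2024), \#7.
\bibitem{KO} D.~K\"uhn and D.~Osthus, Linkedness and ordered cycles in digraphs, arXiv:0704.0211.
\bibitem{LEC} A.~Lempel, S.~Even and I.~Cederbaum, An algorithm for planarity testing of graphs, in \emph{Theory of Graphs}, Gordon and Breach, 1967, 215--232.
\bibitem{M} H.~Meyniel, Une condition suffisante d'existence d'un circuit hamiltonien dans un graphe orient\'e, \emph{J. Combin. Theory Ser. B} 14 (1973), 137--147.
\bibitem{O} M.~Overbeck-Larisch, Hamiltonian paths in oriented graphs, \emph{J. Combin. Theory Ser. B} 21 (1976), 76--80.
\bibitem{T} C.~Thomassen, Hamiltonian-connected tournaments, \emph{J. Combin. Theory Ser. B} 28 (1980), 142--163.
\end{thebibliography}
\end{document}
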